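\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\cS}{\mathcal S}
\renewcommand{\qedsymbol}{$\diamondsuit$}

\begin{document}

\title[Closed orbits of integrable Reeb flows]{Closed orbits of analytic integrable Reeb flows in dimension five}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37J35, 37J46, 37J55, 53D10}
\keywords{Weinstein conjecture, closed characteristics, integrable systems, torus actions, degenerate singularities}

\begin{abstract}
We prove the Weinstein conjecture for real analytic completely integrable Reeb flows on closed five-manifolds, with no assumption on the singularities of the integrals. Such a flow either has a two-torus filled with closed orbits or belongs to a global torus action, and the number of its closed orbits is $b_2+3$ or infinite. This settles the ``three or infinitely many'' conjecture for star-shaped hypersurfaces in $\R^6$, and Anosov's conjecture for Finsler three-spheres, in the analytic integrable case.
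\end{abstract}
\maketitle

\section{Introduction}

An old problem in Hamiltonian dynamics is to decide whether a compact energy level carries periodic orbits, and how many. Weinstein's conjecture \cite{We} predicts a closed orbit for every Reeb flow on a closed manifold. It was proved by Viterbo \cite{Vi} for hypersurfaces of contact type in $\R^{2n}$ and by Taubes \cite{Tau} in dimension three. In that dimension one now knows that there are two or infinitely many closed orbits, see \cite{CHHL,Two}. Dimension five is the first in which these questions are open. It is conjectured that a star-shaped hypersurface in $\R^6$ has three or infinitely many closed characteristics (see \cite{WHL,CGG}), and, following Anosov \cite{An}, that a Finsler metric on $S^3$ has at least four closed geodesics. The usual tools are variational methods and holomorphic curves. Here we use local torus actions to answer all three questions for analytic integrable systems.

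Let $\alpha$ be a contact form, $R$ its Reeb field and $\varphi^s$ the flow of $R$. A first integral $h$ of $R$ defines a vector field $X_h$ preserving $\alpha$, by the equations $\alpha(X_h)=h$ and $i_{X_h}d\alpha=-dh$. Closed orbits are counted without their iterates.

\begin{thm}\label{thm:main}
Let $\alpha$ be a real analytic contact form on a closed connected real analytic five-manifold $M$. Assume that $R$ has two real analytic first integrals $f_1,f_2$ with
\begin{equation}\label{eq:int}
X_{f_1}(f_2)=0,\qquad df_1\wedge df_2\not\equiv0 .
\end{equation}
Then at least one of the following holds:

i) $M$ contains a two-dimensional torus filled with closed Reeb orbits.

ii) The Reeb flow is a dense one-parameter subgroup of an effective analytic action of $\T^2$ or $\T^3$ on $M$.

Moreover, the number of closed Reeb orbits is either infinite or equal to $b_2(M)+3$. In particular, $\alpha$ satisfies the Weinstein conjecture.
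\end{thm}

{\it Remarks.}

1. The Liouville theorem does not by itself give a closed orbit. All regular tori may be nonperiodic, and then the closed orbits must be found in the singular set of $F=(f_1,f_2)$. Nothing is assumed about this set. For instance, a fiber of $F$ may contain a hypersurface.

2. Wang, Hu and Long \cite{WHL} found three closed characteristics on convex hypersurfaces in $\R^6$. \c{C}ineli, Ginzburg and G\"urel \cite{CGG} proved that there are three or infinitely many if the flow is dynamically convex and nondegenerate. For star-shaped hypersurfaces, Fan and Zhao \cite{FZ} obtain the lower bound under nondegeneracy and a condition on mean indices. For pinched Finsler spheres, see \cite{DD}. These results need no first integrals. Theorem \ref{thm:main} needs no convexity, nondegeneracy, index condition or symplectic filling.

3. Analytic integrable systems with arbitrary singularities were recently shown to have zero topological entropy by Liu, Liu and Zhang \cite{LLZ}, and, for geodesic flows, also by Chen and Jiang \cite{CJ}. We use the decomposition into finitely many families of tori of \cite{Tai,CJ}, together with the bound on winding numbers and the definability of period integrals which appear in \cite{CJ}. Invariant submanifolds of least dimension, as in Lemma \ref{lem:torus}, are used in \cite{LLZ}.

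4. Torus actions near degenerate singularities were constructed by Zung at equilibria \cite{Z02,Z05} and near orbits of finite type \cite{Z03}; see also Kudryavtseva \cite{Ku}. The technique of Lemma \ref{lem:conv}, in which an approximate periodic orbit is projected to a complex level set and the action is integrated over it, is due to Zung \cite{Z02,Z05}. The stabilization of jets of isomorphisms in Section \ref{sec:rec} is in the spirit of Gromov \cite{Gr}. The lines in Section \ref{sec:proof} are the classical rulings of a developable surface, cf.\ \cite{HN}.

5. We do not settle the higher-dimensional case. Section \ref{sec:rec} works in every dimension, but Sections \ref{sec:limit} and \ref{sec:proof} use the fact that the Liouville tori have dimension three.

Section \ref{sec:rec} constructs a torus action near the closure of every recurrent orbit (Proposition \ref{prop:local}). Section \ref{sec:limit} shows that Liouville tori with a fixed frequency vector cannot degenerate in the directions generated by that vector (Proposition \ref{prop:ext}). In Section \ref{sec:proof} we prove Theorem \ref{thm:main} by following such tori until one of their cycles collapses. Section \ref{sec:ham} treats energy levels and Finsler metrics.

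\section{Recurrence and torus actions}\label{sec:rec}

Throughout the paper $M,\alpha,F$ are as in Theorem \ref{thm:main}. A map, vector field or action {\it preserves the system} if it preserves $\alpha$ and $F$. At a regular point of $F$, the commuting fields $R,X_{f_1},X_{f_2}$ form a basis of $\ker dF$, and $d\alpha$ vanishes on $\ker dF$. We embed $M$ analytically in a Euclidean space. ``Subanalytic'' means globally subanalytic; see \cite{BM,vdD} for the basic properties of such sets.

Fix a recurrent point $z$ of $\varphi^s$, and let $K$ be the closure of its orbit. Let $\fa$ be the Lie algebra of formal vector fields at $z$ which preserve the system. Let $\fa_0\subset\fa$ consist of those which vanish at $z$.

\begin{lem}\label{lem:ab}
The algebra $\fa$ is abelian.
\end{lem}

\begin{proof}
Over the field of fractions of the ring of formal series, the span of $R,X_{f_1},X_{f_2}$ is its own $d\alpha$-orthogonal. Each $Y\in\fa$ lies in this span, because $d\alpha(Y,X_{f_i})=Y(f_i)=0$. For $Y,Y'\in\fa$ we get
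$\alpha([Y,Y'])=Y(\alpha(Y'))=d\alpha(Y,Y')=0$.
A vector field which preserves $\alpha$ and lies in $\ker\alpha$ is zero.
\end{proof}

Write $O(k)$ for terms vanishing to order at least $k$ at $z$. For $k\ge1$, let $P_k(x)$ be the set of $k$-jets of local diffeomorphisms $g:(M,z)\to(M,x)$ such that
\[
g^*F-F=O(k+1),\qquad g^*\alpha-\alpha=O(k).
\]
For $k=\infty$ we call these jets {\it formal isomorphisms}. The group $G_k=P_k(z)$ is real algebraic for finite $k$. The set $M_k=\{x:P_k(x)\ne\emptyset\}$ is invariant under the flow. In a chart it is the preimage of an orbit of an algebraic group under the analytic map which sends $x$ to the jet of $(\alpha,F)$ at $x$. Hence $M_k$ is subanalytic, and $P_k$ is a smooth principal $G_k$-bundle over any submanifold contained in $M_k$.

The images of $G_l$ in $G_k$, for $l\ge k$, form a decreasing sequence of closed semialgebraic subgroups. Each has finitely many components, so the sequence is eventually equal to a group $G^k$. The maps $G^{k+1}\to G^k$ are onto. Their kernels are vector spaces, being semialgebraic subgroups of vector spaces. Thus $G^k$ is the image of $G_\infty$, and its Lie algebra is the space $j^k\fa_0$ of $k$-jets of elements of $\fa_0$. By Lemma \ref{lem:ab}, the identity component $G^k_0$ acts trivially on $j^{k-1}\fa$. Consequently:
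\begin{equation}\label{eq:finite}
\text{$G_\infty$ acts on $\fa$ through the finite group $G^1/G^1_0$.}
\end{equation}

The {\it velocity} of a path $g_t$ is the vector field $Y_t=(dg_t)^{-1}\partial_tg_t$ at $z$. For a smooth path of formal isomorphisms it belongs to $\fa$.

\begin{lem}\label{lem:torus}
The set $K$ is a smoothly embedded torus on which the flow is linear and minimal. It lies in every $M_k$, and $T_zK\subset E:=\{Y(z):Y\in\fa\}$.
\end{lem}

\begin{proof}
Let $Q$ be an invariant subanalytic set containing $z$, of least dimension. The points where $Q$ is not an analytic manifold of that dimension form an invariant subanalytic set of smaller dimension (Tamm's theorem, see \cite{BM}). After removing them, we may assume that $Q$ is a manifold. For the same reason, $z$ lies in the interior $Q_k$ of $Q\cap M_k$ in $Q$.

Let $E_k\subset T_zM$ be the space of values of fields $Y$ with $Y(F)=O(k+1)$ and $\mathcal L_Y\alpha=O(k)$. The $k$-jets of these fields form a projective system of finite-dimensional spaces, so $E_k=E$ for large $k$. Lift a path in $Q_k$ to $P_k$, represent the jets by polynomial maps, and differentiate the equations defining $P_k$. This gives $T_xQ\subset dg(E_{k-1})$ for $x\in Q_k$ and $g\in P_k(x)$.

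By \eqref{eq:finite}, $E$ has a $G^1$-invariant scalar product. For large $k$, its transport by $dg$ does not depend on $g\in P_k(x)$, and it restricts to a Riemannian metric on $Q_k$. The flow preserves this metric.

The isometry group of a connected Riemannian manifold, complete or not, acts properly. A one-parameter subgroup of a Lie group is either a closed embedding of $\R$ or has compact closure. Since $z$ is recurrent, the closure of the flow in the isometry group of the component of $z$ is a torus, and $K$ is an orbit of this torus. Finally, every $Q_l\cap K$ is nonempty, open in $K$ and invariant, hence equal to $K$.
\end{proof}

For large $l$, the image of $P_l|_K$ in $P_k|_K$ is a principal $G^k$-bundle independent of $l$. Let $P^k$ be its connected component through the identity, and let $P$ be the projective limit of the $P^k$. The maps $P^{k+1}\to P^k$ are bundles with contractible fibers. Put $G'=P\cap G_\infty$.

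\begin{lem}\label{lem:formal}
There is a lattice $\Gamma'$ in a finite-dimensional subspace $\R\Gamma'$ of $\fa$ such that:

a) Each $Y\in\Gamma'$ is fixed by $G'$, and through each point of $P$ there passes a loop $g_t$, $t\in\R/\Z$, in $P$ with constant velocity $Y$.

b) $R=\xi+N$, where $\xi\in\R\Gamma'$ and $N\in\fa_0$ has real eigenvalues at $z$.
\end{lem}

\begin{proof}
First, $dg(T_zK)=T_{g(z)}K$ for all $g\in P^1$. Indeed, by \eqref{eq:finite} this condition depends only on the image of $g$ in the finite connected covering $P^1/G^1_0$ of $K$. It is a closed condition, and it holds on the lift of the orbit of $z$, which is dense in this covering.

Thus velocities of paths in $P$ belong to $\fb=\{Y\in\fa:Y(z)\in T_zK\}$. A path in $P^k$ can be lifted to $P$. Two lifts differ by a path in $G_\infty$ with trivial $k$-jet, so by \eqref{eq:finite} their velocities have the same $k$-jet. We obtain a one-form on $P^k$ with values in $j^k\fb$.

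This form is an isomorphism on each tangent space, because it maps the vertical space onto $j^k\fa_0$ and induces an isomorphism of the quotient with $T_zK$. It is closed, by the Maurer--Cartan equation and Lemma \ref{lem:ab}. It is invariant under $G^k_0$, and $P^k/G^k_0$ is compact. The dual vector fields therefore commute and are complete, so
\[
P^k=j^k\fb/\Gamma_k
\]
with $\Gamma_k\cong\pi_1(P^k)$ discrete. The maps $\Gamma_{k+1}\to\Gamma_k$ are isomorphisms. Their limit $\Gamma\subset\fb$ is a lattice in $\R\Gamma$, and its elements are the constant velocities of loops in $P$.

The group $G^1_0$ is the identity component of a commutative real algebraic group. By the Jordan decomposition it is the product of a compact torus and a closed subgroup $A$ whose Lie algebra consists of the elements with real eigenvalues. Since $P^1/A$ is compact, we get $\fb=\R\Gamma+\mathfrak n$, where $\mathfrak n$ is the subspace of fields in $\fa_0$ with real eigenvalues.

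The group $G'$ acts on $P$ by right translations. Hence it preserves $\Gamma$. It also preserves $\mathfrak n$ and fixes $R\in\fb$. Let $\Gamma'$ be the fixed sublattice of $\Gamma$. Averaging a decomposition of $R$ over the finite group through which $G'$ acts, we obtain b).
\end{proof}

\begin{lem}\label{lem:conv}
Let $g_t$, $t\in\R/\Z$, be a smooth loop of formal isomorphisms with source at a point $x\in M$ and with constant velocity $Y$. Then $Y$ converges.
\end{lem}

\begin{proof}
It is enough to show that $\hat J=\alpha(Y)$ converges, since $Y=X_{\hat J}$. Complexify $M,\alpha,F$, and use coordinates centered at $x$. For each $d$ choose a smooth loop $g^d_t$ of holomorphic maps, defined near $0\in\C^5$, with the same $d$-jet as $g_t$. One can take Taylor polynomials in the ambient Euclidean space and retract them to the complexification of $M$. The integral of $\alpha$ over the loop $t\mapsto g^d_t(\zeta)$ is holomorphic in $\zeta$. Its Taylor series agrees with $\int_0^1(g_t^*\alpha)(Y)\,dt=\hat J$ in degrees less than $d$.

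Some $2\times2$ minor of $dF$ has finite order $\nu$ at $0$. Let $\Omega\subset\C^5$ be a closed ball on which its leading homogeneous part has no zero. For $\zeta=\tau e$, with $e\in\Omega$ and $\tau\in\C$ small and nonzero, the least singular value of $dF(\zeta)$ is at least $c|\tau|^\nu$. Take $d>3\nu$. Since $F\circ g^d_t=F+O(d+1)$, a bound of the same form holds at $g_t^d(\zeta)$.

By the implicit function theorem, in a ball of radius $c'|\tau|^\nu$ about $g^d_t(\zeta)$ the level set $\{F=F(\zeta)\}$ is a smooth graph, at distance $O(|\tau|^{d+1-\nu})$ from the center. Project the loop to this level set along the normal spaces of $\ker dF$. The new loop has bounded length and is $O(|\tau|^{d+1-\nu})$-close to the old one. Let $J(\zeta)$ be the integral of $\alpha$ over it.

The form $\alpha$ is closed on the regular part of each level set, and any two loops obtained in this way are homotopic there. So $J(\zeta)$ is unchanged by small changes of the projection, and it is independent of $d$ for small $\tau$. By keeping the transversals fixed while $\zeta$ varies slightly, we see that $J$ is holomorphic.

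With one fixed $d$, the functions $\tau\mapsto J(\tau e)$ are uniformly bounded on a punctured disc $0<|\tau|<\epsilon$. Letting $d$ grow, we see that their asymptotic series are $\hat J(\tau e)$. The singularity at $\tau=0$ is removable, and Cauchy's inequalities give $|\hat J_k|\le c\epsilon^{-k}$ on $\Omega$ for the homogeneous parts of $\hat J$. A polynomial of degree $k$ bounded by $1$ on $\Omega$ is bounded by $c_1^k$ on the unit ball, where $c_1$ depends only on $\Omega$. Hence $\hat J$ converges.
\end{proof}

Let $Y\in\Gamma'$ and $g\in P$. The field $g_*Y$ converges, by Lemma \ref{lem:conv} applied to $g_tg^{-1}$. It depends only on the point $g(z)\in K$, since $G'$ fixes $Y$. These germs fit together. Indeed, if $\tilde Y$ is an analytic representative of $g_*Y$ and $g_t$ is a short path in $P$ starting at $g$, with velocity $Y_t$, then
\[
\partial_t(g_t^*\tilde Y)=[Y_t,g_t^*\tilde Y]=0 .
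\]
So $Y$ extends to an analytic field near $K$ which preserves the system and is tangent to $K$. The jets of its flow trace the loops of Lemma \ref{lem:formal} a), so its time-one map is the identity near $K$. These fields commute, and they generate an action of $\R\Gamma'/\Gamma'$. The field $N=R-\xi$ commutes with $R$, so its properties at $z$ propagate along the orbit and, by continuity, to $K$. This proves the following result.

\begin{prop}\label{prop:local}
The closure $K$ of a recurrent orbit is a minimal set. It has a connected open neighborhood $U$ with an analytic system-preserving action of a torus $T$, with finite kernel, such that for some generator $\xi$ of the action the field $N=R-\xi$ vanishes on $K$ and has real eigenvalues there. In particular $\dim T\ge1$. \qed
\end{prop}

Real eigenvalues prevent oscillation modulo $T$. We express this by an argument with Bautin ideals (cf.\ \cite{FY}).

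\begin{lem}\label{lem:zeros}
Let $h$ be a $T$-invariant analytic function on $U$, and let $z\in K$. There is an integer $q$ with the following property. For every $S>0$ and every $p$ close enough to $z$ (depending on $S$), the function $s\mapsto h(\varphi^sp)$ either vanishes identically on $[0,S]$ or has at most $q$ zeros there.
\end{lem}

\begin{proof}
We have $h(\varphi^sp)=h(\psi^sp)$, where $\psi^s$ is the flow of $N$. Assume $h\not\equiv0$. In the local ring $(\mathcal O,\mathfrak m)$ of analytic germs at $z$, let $\mathcal J$ be the ideal generated by all $N^ih$, and put $q=\dim\mathcal J/\mathfrak m\mathcal J$. The field $N$ acts on this quotient with cyclic vector $h$. By Nakayama's lemma,
\[
N^qh=\sum_{i<q}a_i\,N^ih,\qquad a_i\in\mathcal O,
\]
and $\lambda^q-\sum a_i(z)\lambda^i$ is the characteristic polynomial of this action. By the Artin--Rees lemma, $\mathcal J/\mathfrak m\mathcal J$ is a subquotient of some $\mathcal O/\mathfrak m^k$. The roots of the polynomial are therefore real.

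The function $u(s)=h(\psi^sp)$ solves $u^{(q)}=\sum a_i(\psi^sp)u^{(i)}$, and the coefficients tend to $a_i(z)$ uniformly on $[0,S]$ as $p\to z$. Suppose that, along a sequence $p\to z$, these solutions are nonzero and have $q$ zeros. Normalize their initial data and pass to a limit. By Rolle's theorem we get a nonzero solution of the limiting equation with at least $q$ real zeros, counted with multiplicity. This is impossible for a constant coefficient equation of order $q$ with real characteristic roots.
\end{proof}

\section{Torus actions at the limit of Liouville tori}\label{sec:limit}

We use Hardt's theorem \cite{Ha,vdD}: a continuous subanalytic map is subanalytically trivial over each cell of some finite cell decomposition of its image. In particular, its fibers have boundedly many components.

Applied to $F$, it gives finitely many disjoint open cells $B\subset\R^2$ of regular values, whose complement in $F(M)$ has dimension at most one. We call the components $C$ of the sets $F^{-1}(B)$ the {\it regular families}. They are finite in number, and their union is dense in $M$. Each has a subanalytic homeomorphism
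\[
(F,\vartheta):C\to B\times\T^3,\qquad \T^3=\R^3/\Z^3 ,
\]
which identifies $H_1(C,\Z)$ with $\Z^3$.

Define $I:C\to(\R^3)^*$ by letting $\langle I(p),m\rangle$ be the integral of $\alpha$ over a cycle of class $m$ in the Liouville torus through $p$. Apply the action-angle theorem to $\rho,\rho f_1,\rho f_2$ on the symplectization $(M\times\R_{>0},d(\rho\alpha))$. It shows that the components of $I$ generate a free analytic action $(\theta,p)\mapsto\theta\cdot p$ of $\T^3$ on $C$, and that $\rho I$ is a local diffeomorphism on $B\times\R_{>0}$. Moreover $\varphi^sp=(sy)\cdot p$, where the {\it frequency} $y=y(p)\in\R^3$ is analytic, constant on the tori, and satisfies
\begin{equation}\label{eq:Iy}
\langle I,y\rangle=1,\qquad\langle dI,y\rangle=0,\qquad\langle I,dy\rangle=0 .
\end{equation}
On each torus $\vartheta$ is homotopic to the angle coordinates. So a lift of $\vartheta(\varphi^sp)$ equals $sy$ plus a bounded function of $s$; the bound may depend on the torus. A vector is {\it nonresonant} if it lies in no proper rational subspace. The subtorus with Lie algebra $W$ is denoted by $\T_W$.

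We will use the following observation twice.

\smallskip
(L) {\it If a continuous subanalytic map from a connected set to $\T^k$ has a continuous lift to $\R^k$, then the lift is bounded.}
\smallskip

\noindent To see this, cover $\T^k$ by finitely many small balls. Their preimages have finitely many components, and the lift is bounded on each of them.

\begin{lem}\label{lem:tame}
The maps $I$ and $y$ are bounded on $C$, and $y$ is bounded away from $0$. Both are definable in the o-minimal structure $\R_{\rm an,exp}$.
\end{lem}

\begin{proof}
The trivialization gives subanalytic families of basic cycles. Their lengths are bounded, by the Cauchy--Crofton formula, so $I$ is bounded. By \eqref{eq:Iy}, $y$ is bounded away from $0$. Applying (L) to $\vartheta(\varphi^sp)-\vartheta(p)$ on $C\times[0,1]$, we see that $y$ is bounded. Integrals with parameters of subanalytic functions are definable in $\R_{\rm an,exp}$ \cite{CLR}, and this structure is o-minimal and has analytic cell decomposition \cite{DM}. So $I$ is definable, and the first two equations of \eqref{eq:Iy} determine $y$.
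\end{proof}

Suppose that a torus $T$ acts analytically, with finite kernel and preserving the system, on a connected open set $U$. Let $\eta$ be a generator of period one. Its orbit through $p\in U\cap C$ is a loop in a Liouville torus, of some class $m$. Integrating $\alpha$ over this loop gives $\alpha(\eta)=\langle I,m\rangle$. Thus near $p$ the action of $T$ is induced from that of $\T^3$ by a linear map
\begin{equation}\label{eq:ell}
\ell_p:\operatorname{Lie}T\to\R^3
\end{equation}
which sends the integral lattice into $\Z^3$. This map is locally constant in $p$, and it is injective by analyticity.

To each $z\in M$ we now attach such an action $(T_z,U_z)$, and a compact subanalytic $T_z$-invariant neighborhood $V_z\subset U_z$ of $z$. If $z$ is recurrent, we use Proposition \ref{prop:local} and take $V_z$ to be a neighborhood of the orbit closure $K$, making the same choices for all points of $K$. If $z$ is not recurrent, its orbit enters the interior of $V_{z'}$ for some recurrent $z'$, and we transport the data of $z'$ by the flow. For $p\in U_z\cap C$, let $\ell_{z,p}$ be the map \eqref{eq:ell}, and let $L_z(p)\ne0$ be its image. Since $V_z\cap C$ has finitely many components, $\ell_{z,p}$ takes finitely many values on it.

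\begin{prop}\label{prop:ext}
Let $x_j\in C$ be points with the same frequency $y$, converging to $x\in M$. Let $W$ be the smallest rational subspace containing $y$. After passing to a subsequence, there is an analytic system-preserving action of $\T_W$ on a connected open neighborhood of $x$ which coincides with the action of $\T_W\subset\T^3$ near every $x_j$.
\end{prop}

Let $O_j=\T_W\cdot x_j$ be the orbit closure of $x_j$. We may assume that $O_j$ converges to a compact set $O_\infty$ in the Hausdorff metric. The main step is to exclude the following degeneration.

\begin{lem}\label{lem:circle}
Let $L\subset\R^3$ be a rational line such that the image $\bar y$ of $y$ in $\R^3/L$ is nonresonant. Then the following cannot hold:

\smallskip
$(*)$ for each $z\in O_\infty$ there is $j(z)$ such that $L_z(p)=L$ whenever $j\ge j(z)$ and $p\in O_j\cap V_z$.
\end{lem}

\begin{proof}
Assume $(*)$. Cover $O_\infty$ by the interiors of finitely many $V_z$ with $z\in O_\infty$, and let $D$ be the union of the corresponding sets $\{p\in V_z\cap C:L_z(p)=L\}$. The set $D$ is subanalytic and $\T_L$-invariant. After discarding finitely many $j$, it contains every $O_j$. It then contains the whole Liouville torus $\T_L\cdot O_j$.

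Let $u,v$ be the $\T_L$-averages on $C$ of two analytic functions $g_1,g_2$ on $M$, and put
\[
h=R(u)\sum_{i=1}^2\big((du\wedge dv)(R,X_{f_i})\big)^2 .
\]
We can arrange that $h(x_j)\ne0$ for all $j$. Indeed, let $g_1,g_2$ range over the Banach space of real analytic functions with a bounded holomorphic extension to a fixed small complex neighborhood of $M$. This space contains the polynomials, so it is $C^1$-dense. Each $h(x_j)$ is thus a nonzero continuous polynomial in $(g_1,g_2)$, and Baire's theorem applies.

Near any point where $L_z(p)=L$, averaging over $\T_L$ is the same as averaging over $T_z$. There $u,v,h$ coincide with fixed $T_z$-invariant analytic functions on $U_z$. In particular they are subanalytic on $D$.

Apply Hardt's theorem to $(F,u):D\cap\{h\ne0\}\to\R^3$. Within one Liouville torus, a level set of $u$ in $\{h\neq0\}$ becomes, modulo $\T_L$, a one-manifold on which $dv\ne0$. It is therefore a union of intervals. Hence $\vartheta$ mod $\T_L$ lifts to $\R^3/L$ on each component of the preimage of each cell. By (L) these finitely many lifts are bounded.

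On an orbit segment in $O_j$ without zeros of $h$, the map $F$ is constant and $u$ is strictly monotone. So $(F,u)$ moves injectively along a line, and it changes cells a bounded number of times. The increment of the lift of $\vartheta$ mod $\T_L$ along such a segment is thus at most a constant $c$, independent of the segment and of $j$.

For $p\in O_j$ and a positive integer $S$, let $n_S(p)$ be the number of zeros of $h(\varphi^sp)$ in $[0,S)$. It is finite, since the orbit is dense in $O_j$ and $h(x_j)\ne0$. By subanalyticity $n_1$ is bounded independently of $j$. The preceding paragraph gives
\[
\liminf_{S\to\infty}\frac{n_S(p)}S\ge\delta:=\frac{|\bar y|}c>0 .
\]
Let $\mu_j$ be the Haar probability measure on $O_j$. By invariance and Fatou's lemma,
\begin{equation}\label{eq:lower}
\frac1S\int n_S\,d\mu_j=\int n_1\,d\mu_j\ge\delta .
\end{equation}

Let $\mu$ be a weak limit of the $\mu_j$. It is an invariant probability measure on $O_\infty$. For $z\in O_\infty$, let $\bar n_S(z)$ be the upper limit of $n_S(p)$ as $j\to\infty$ and $p\to z$ with $p\in O_j$. This function is upper semicontinuous. A continuous function which exceeds $\bar n_S$ on $O_\infty$ exceeds $n_S$ on $O_j$ for large $j$. So \eqref{eq:lower} gives $\int(\bar n_S/S)\,d\mu\ge\delta$.

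On the other hand, $\mu$-almost every $z$ is recurrent. For such $z$, condition $(*)$ and Lemma \ref{lem:zeros} bound $\bar n_S(z)$ independently of $S$. The functions $\bar n_S/S$ are uniformly bounded, so their integrals tend to $0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ext}]
a) We claim that there are $z_1,z_2\in M$ and, for infinitely many $j$, points $p_j\in O_j\cap V_{z_1}\cap V_{z_2}$ such that
\begin{equation}\label{eq:span}
W\subset L_{z_1}(p_j)+L_{z_2}(p_j)+\R y .
\end{equation}
Suppose not. Any rational subspace $L'\subset\R^3$ of dimension at least two satisfies $W\subset L'+\R y$, because either $y\in L'$ or $L'+\R y=\R^3$. Hence, for each pair $z_1,z_2$ and all large $j$, the spaces $L_{z_1}(p)$ and $L_{z_2}(p)$ are one and the same line at every $p\in O_j\cap V_{z_1}\cap V_{z_2}$.

Cover $O_\infty$ by the interiors of finitely many $V_z$. Since $O_j$ is connected, this cover assigns a single line to $O_j$ for large $j$. Only finitely many lines occur, so along a subsequence we get a fixed line $L$. Comparing any $V_z$ with the finite cover, we obtain $(*)$. If $y$ mod $L$ were resonant, then $L+\R y$ would be rational and would contain $W$, giving \eqref{eq:span}. Thus Lemma \ref{lem:circle} gives a contradiction, and the claim follows.

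b) Pass to a subsequence for which $p_j$ converges and the maps $\ell_i=\ell_{z_i,p_j}$ do not depend on $j$. By \eqref{eq:span}, each $\theta\in W$ can be written as $\ell_1\eta_1+\ell_2\eta_2+sy$, with $\eta_1,\eta_2,s$ linear in $\theta$. For $\theta$ in a neighborhood of $0$ independent of $j$, we have
\[
\theta\cdot p_j=\varphi^s\circ\exp\eta_1\circ\exp\eta_2\,(p_j),
\]
because the paths involved stay in $C\cap U_{z_1}\cap U_{z_2}$. So the maps $\gamma_j(\theta)=\theta\cdot p_j$ converge uniformly near $0\in\T_W$.

They satisfy $\gamma_j(\theta+sy)=\varphi^s\gamma_j(\theta)$. Finitely many translates of a neighborhood of $0$ by multiples of $y$ cover $\T_W$, so the convergence is uniform on $\T_W$. The limit map satisfies the same relation, and its image is $O_\infty$. Therefore $O_\infty$ is a minimal set. In particular $x$ is recurrent, with orbit closure $O_\infty$.

c) Now $O_j\subset V_x$ for large $j$. Along a subsequence, $\ell=\ell_{x,p}$ is independent of $j$ and of $p\in O_j$. Let $L$ be its image, and suppose that $y\notin L$. The closure of $\R y$ in $\T^3/\T_L$ is then a two-torus or a circle. The first case is excluded by Lemma \ref{lem:circle}, since all points of $O_\infty$ have the same data as $x$.

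In the second case there is $\tau>0$ with $\tau y\in L+\Z^3$. Every $T_x$-invariant function is then $\tau$-periodic along the orbit of each $x_j$. Since $R(x_j)$ is not tangent to the $T_x$-orbit, the Baire argument above gives a $T_x$-invariant analytic function $u$ on $U_x$ with $R(u)(x_j)\ne0$ for all $j$. Along the orbit of $x_j$, the function $R(u)$ has at least $S/\tau-1$ zeros in $[0,S]$. As $x_j\to x$, this contradicts Lemma \ref{lem:zeros}.

Thus $y\in L$, and so $W\subset L$. For $m\in W\cap\Z^3$, the time-one map of the generator $\ell^{-1}m$ is the identity near $x_j$, hence on all of $U_x$. These generators define the required action.
\end{proof}

\section{Frequencies and closed orbits}\label{sec:proof}

When we continue a family of tori, it may return to the same regular family with a different basis of cycles. The next lemma will show that only finitely many bases occur.

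\begin{lem}\label{lem:curve}
Let $y(s)$ be an analytic curve in $\R^3$, with $y(s),y'(s)$ independent, contained neither in an affine line nor in a rational plane through $0$. For all but countably many $s$, the vector $y(s)$ is nonresonant and the following holds. If $Y\subset\R^3$ is definable in $\R_{\rm an,exp}$, of dimension at most one, bounded, and bounded away from $0$, then only finitely many $\iota\in GL(3,\Z)$ map the germ of the curve at $s$ into $Y$.
\end{lem}

\begin{proof}
Let $\Pi$ be the linear span of the curve, and let $d=\dim\Pi\in\{2,3\}$. Away from a discrete set of parameters we have a unique equation
\[
y^{(d)}=\kappa_0y+\dots+\kappa_{d-1}y^{(d-1)} .
\]
If $d=2$, then $\kappa_0\not\equiv0$, since the curve is not a line. Normalize the parameter by $|\det(y,y',y'')|=1$ if $d=3$, and by $|\kappa_0|=1$ if $d=2$. The normalized parameter $\sigma$ is unique up to $\sigma\mapsto\pm\sigma+{\rm const}$. On an oriented curve, $d\sigma$ and the corresponding $\kappa=(\kappa_i)$ are invariant under $GL(3,\Z)$. We exclude the countably many $s$ at which the normalization fails or $y(s)$ is resonant. Write $y_0=y(s)$. An integer matrix is determined by its value on $y_0$.

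Suppose that there are infinitely many $\iota$. Apart from finitely many points, $Y$ is a finite union of definable analytic arcs which are open in $Y$. One arc contains infinitely many of the points $\iota y_0$. After subdividing and orienting it, we may assume that it has a normalized parameter and that these $\iota$ preserve orientation. The function $\kappa$ on the arc is definable and takes the same value at all these points. So it is constant on an open subarc containing infinitely many of them.

Pull this subarc back by one of the matrices, say $\iota_0$. It becomes a curve $e^{\sigma A}y_0$, with $\sigma$ in an interval $\Delta$, where $A\in\operatorname{End}\Pi$ has $y_0$ as a cyclic vector. This curve is bounded and bounded away from $0$. Each $g=\iota_0^{-1}\iota$ translates its parameter, so $g|_\Pi=e^{\sigma_gA}$ with $\sigma_g\in\Delta$. The matrices $e^{\sigma A}$, $\sigma\in\Delta$, are bounded, because $e^{\sigma A}A^iy_0=A^ie^{\sigma A}y_0$. If $d=3$, this leaves only finitely many $g$.

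Let $d=2$. Then $\det A=\pm1$. If $\Delta$ is unbounded, the two bounds on $e^{\sigma A}y_0$ force the eigenvalues of $A$ to be purely imaginary, and $e^{\sigma A}$ is periodic. So in all cases the distinct numbers $\sigma_g$ can be chosen in a bounded set. Taking quotients, we find elements of $GL(3,\Z)$ which restrict to $e^{\sigma A}$ on $\Pi$, with $\sigma\ne0$ arbitrarily small. Their characteristic polynomials are integral and close to $(\lambda-1)^2(\lambda\mp1)$, hence equal to it. Thus $e^{\sigma A}$ is unipotent for arbitrarily small $\sigma\neq0$, which contradicts $\det A\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume that i) fails. Then no regular frequency is proportional to an integer vector. Fix a regular family $C_0$, and let $r$ be the maximal rank of $dy$ on it. By \eqref{eq:Iy}, the map $[y]:C_0\to\R P^2$ has the same rank. If $r=2$, its image contains a rational point. So $r\le1$.

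\smallskip
{\it The case $r=0$.} Here $y$ is constant on $C_0$. Let $W$ be the smallest rational subspace containing it; it has dimension two or three. Consider all analytic system-preserving actions of $\T_W$ on open subsets of $M$ for which $sy$ acts as $\varphi^s$. Since $\R y$ is dense in $\T_W$, they agree on overlaps. They define one action on a largest open set $U\supset C_0$.

Let $x\in\overline U$. Choose a regular family $C$ and points $x_j\in U\cap C$ tending to $x$. Near $x_j$ the frequency of $C$ is the constant $\ell_{x_j}y$, so it is a constant $\tilde y$ on all of $C$. A rational linear map on $W$ is determined by its value on $y$. Hence $\ell=\ell_{x_j}$ is independent of $j$, and $\ell W$ is the smallest rational subspace containing $\tilde y$.

Proposition \ref{prop:ext}, composed with $\ell$, gives an action of $\T_W$ on a connected neighborhood of $x$. The generator of $y$ equals $R$ near $x_j$, hence everywhere. So $x\in U$, and $U=M$. The action is free on $C_0$, and ii) holds.

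\smallskip
{\it The case $r=1$.} We show in four steps that this case does not occur.

a) Consider all effective analytic system-preserving actions of $\T^3$ on connected open subsets of $M$. Glue their orbit spaces along the invariant open sets on which the actions coincide. The result is Hausdorff: if the generators of two actions coincide near a sequence of points converging to a point of both domains, then they coincide near the limit. Let $\cS$ be the connected component containing $C_0/\T^3$.

Each of these actions lifts to a Hamiltonian action on the symplectization. We again write $I:\cS\times\R_{>0}\to(\R^3)^*$ for the momentum map, whose components are $\rho\alpha(\eta)$ for the generators $\eta$. We use the local normal form of an effective Hamiltonian action of $\T^3$ in dimension six (see \cite{De,Le}), namely $\T^{3-e}\times\R^{3-e}\times\C^e$.

It shows that $I$ maps a neighborhood of any point homeomorphically onto the intersection of a ball with a cone
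\begin{equation}\label{eq:cone}
\langle I,m_1\rangle\ge0,\ \dots,\ \langle I,m_e\rangle\ge0 .
\end{equation}
Here $m_1,\dots,m_e\in\Z^3$ generate the stabilizer, and equality holds in \eqref{eq:cone} at the center of the ball. The invariant function $\rho$ is a function $H(I)$, smooth up to the boundary \cite{Sc} and analytic in the interior. On each orbit, $R$ is the generator of $y=dH$.

The set $\cS^\circ$ of free orbits is a connected analytic surface, and $I$ is a local diffeomorphism on $\cS^\circ\times\R_{>0}$. By analyticity, $dy$ has rank at most one on $\cS^\circ$. We identify $\cS$ with $\{H=1\}$.

b) Near a point of $C_0/\T^3$ where $dy$ has rank one, the values of $y$ form an embedded analytic arc $y(s)$. By \eqref{eq:Iy}, the vectors $y(s),y'(s)$ are independent, and $I$ maps the level curve $\{y=y(s)\}$ into the line
\[
\langle I,y(s)\rangle=1,\qquad\langle I,y'(s)\rangle=0 .
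\]
So the surface is locally parametrized by $I(s,t)=I(s,0)+tv(s)$, where $v(s)\ne0$ annihilates $y(s)$ and $y'(s)$.

The arc is not contained in an affine line. Otherwise the momentum map would annihilate the direction of that line on an open subset of $\cS^\circ\times\R_{>0}$. It is not contained in a rational plane either, since $[y(s)]$ would then take a rational value. Thus Lemma \ref{lem:curve} applies.

Lift the half-line $t\mapsto I(s,t)$, $t\geq0$, to a maximal path $p(s,t)$ in $\cS^\circ\times\R_{>0}$, defined for $0\le t<t_+(s)\le\infty$. By analyticity, $H=1$ and $y=y(s)$ along the whole path. The function $t_+$ is lower semicontinuous. The map $(s,t)\mapsto F(p(s,t))$ is analytic on a connected domain, with nonzero Jacobian near $t=0$. Hence, for almost every $s$, the orbit $p(s,t)$ lies in a regular family for almost every $t$. Fix such an $s$ for which the conclusion of Lemma \ref{lem:curve} also holds.

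c) Choose $t_j\nearrow t_+(s)$ such that the orbits $p(s,t_j)$ lie in one regular family $C$. Choose points $x_j$ on them, which we may assume converge to some $x\in M$. Write $I^C,y^C$ for the action and frequency maps of $C$. The action defining $p(s,t_j)$ is free, so the corresponding map \eqref{eq:ell} is a matrix $\iota_j\in GL(3,\Z)$. Near $x_j$ we have
\[
y^C=\iota_jy,\qquad I=I^C\circ\iota_j .
\]
It follows that $dy^C$ has rank at most one on $C$, and that $\iota_j$ maps the germ of our arc at $s$ into $Y=y^C(C)$. By Lemmas \ref{lem:tame} and \ref{lem:curve}, we may assume that $\iota_j=\iota$ is constant. Since $I^C$ is bounded, $t_+(s)$ is finite.

All the $x_j$ now have the same nonresonant frequency $\iota y(s)$. Proposition \ref{prop:ext}, composed with $\iota$, extends our action to a neighborhood of $x$. The orbit of $x$ is thus a point $p_*\in\cS$, and $p(s,t_j)\to p_*$.

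d) Take a chart \eqref{eq:cone} centered at $p_*$, and fix $j$ with $p(s,t_j)$ in this chart. If $e=0$, the lift extends beyond $t_+(s)$, contrary to maximality. So $e\ge1$. Each affine function $t\mapsto\langle I(s,t),m_i\rangle$ is positive at $t_j$ and zero at $t_+(s)$, so the line leaves the cone at $t_+(s)$.

For every $s'$ close to $s$, the point $p(s',t_j)$ lies in the chart, and its line also leaves the cone inside the ball. At the first boundary point on this line, which belongs to some face $\langle I,m_i\rangle=0$, we have
\begin{equation}\label{eq:hit}
y=y(s'),\qquad\langle v(s'),m_i\rangle\ne0 .
\end{equation}
The relative interior of this face corresponds to orbits which are two-tori. The Reeb flow on them is linear, with frequency $y$ mod $\R m_i$. Since i) fails, the direction of this frequency is never rational. By continuity it is constant. Hence, on the whole face, $y$ lies in a fixed plane $\Pi_i$ through $0$ containing $m_i$.

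One index $i$ occurs in \eqref{eq:hit} for a sequence of distinct $s'\to s$. By analyticity the whole arc lies in $\Pi_i$. Then $y(s')$ and $y'(s')$ span $\Pi_i$, so $\langle v(s'),m_i\rangle=0$. This contradicts \eqref{eq:hit}, and excludes $r=1$.

\smallskip
{\it The number of closed orbits.} Suppose that there are finitely many closed orbits, possibly none. Then ii) holds. There is a torus-invariant complex structure on $\ker\alpha$ compatible with $d\alpha$, so $(M,\alpha)$ is $K$-contact. We use the theorem of Goertsches, Nozawa and T\"oben \cite{GNT}: on a closed $K$-contact manifold whose closed Reeb orbits are isolated, the basic cohomology $H^*_b$ of the Reeb foliation vanishes in odd degrees, and its total dimension is the number of closed orbits.

By Stokes' theorem $[d\alpha]\ne0$ in $H^2_b$. The Gysin sequence therefore gives
\[
0\to H^0_b\to H^2_b\to H^2(M,\R)\to0,\qquad H^4_b\cong H^5(M,\R) .
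\]
The number of closed orbits is $1+(b_2(M)+1)+1$.
\end{proof}

\section{The Hamiltonian and Finsler cases}\label{sec:ham}

Let $H$ be an analytic function on an analytic symplectic six-manifold with symplectic form $\omega$, and let $\Sigma$ be a compact connected component of a regular level of $H$. We say that $H$ is {\it analytically integrable on $\Sigma$} if there are analytic functions $F_1,F_2$ near $\Sigma$ such that $H,F_1,F_2$ Poisson commute and have independent differentials at some point of $\Sigma$. The level is of {\it contact type} if $\omega|_\Sigma$ has a smooth primitive which is a contact form.

\begin{thm}\label{thm:ham}
If $\Sigma$ is of contact type and $H$ is analytically integrable on $\Sigma$, then $\Sigma$ carries exactly $b_2(\Sigma)+3$ or infinitely many periodic orbits. In particular:

a) An analytically integrable, strictly star-shaped compact energy level in $\R^6$ has exactly three or infinitely many closed characteristics.

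b) An analytic Finsler metric on $S^3$ whose geodesic flow is analytically integrable on the unit cotangent bundle has exactly four or infinitely many prime oriented closed geodesics.
\end{thm}

\begin{proof}
Let $\beta$ be a smooth contact primitive of $\omega|_\Sigma$. The Hodge decomposition for an analytic metric gives $\beta=\beta_0+du$, where $\beta_0$ is coclosed and $d\beta_0=\omega|_\Sigma$. By elliptic regularity $\beta_0$ is analytic. Replacing $u$ by a $C^1$-close analytic function, we obtain an analytic contact primitive $\alpha$.

Its Reeb flow is a reparametrization of the flow of $H$. For $f_i=F_i|_\Sigma$, the field $X_{f_i}$ differs from the Hamiltonian field of $F_i$ by a multiple of $R$. So \eqref{eq:int} holds, and Theorem \ref{thm:main} applies. In a) and b) the level is of contact type, and it is diffeomorphic to $S^5$ and to $S^3\times S^2$ respectively.
\end{proof}

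Both finite values occur, for irrational ellipsoids and for Katok's metrics \cite{Ka}.

\begin{thebibliography}{99}

\bibitem{An} D. V. Anosov, \emph{Geodesics in Finsler geometry}, Proc. Internat. Congress Math. (Vancouver, 1974), vol. 2, 293--297.

\bibitem{BM} E. Bierstone and P. Milman, \emph{Semianalytic and subanalytic sets}, Publ. Math. IH\'ES \textbf{67} (1988), 5--42.

\bibitem{CJ} X. Chen and X. Jiang, \emph{A proof of the analytic entropy conjecture}, arXiv:2610.14065.

\bibitem{CGG} E. \c{C}ineli, V. L. Ginzburg and B. Z. G\"urel, \emph{On the Hofer--Zehnder conjecture for Reeb flows without symmetry}, arXiv:2611.17542.

\bibitem{CLR} G. Comte, J.-M. Lion and J.-P. Rolin, \emph{Nature log-analytique du volume des sous-analytiques}, Illinois J. Math. \textbf{44} (2000), 884--888.

\bibitem{CHHL} D. Cristofaro-Gardiner, U. Hryniewicz, M. Hutchings and H. Liu, \emph{Proof of Hofer--Wysocki--Zehnder's two or infinity conjecture}, arXiv:2310.07636.

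\bibitem{De} T. Delzant, \emph{Hamiltoniens p\'eriodiques et images convexes de l'application moment}, Bull. Soc. Math. France \textbf{116} (1988), 315--339.

\bibitem{DD} G. Dong and H. Duan, \emph{Multiplicity and non-hyperbolicity of closed geodesics on pinched Finsler spheres}, arXiv:2611.39404.

\bibitem{vdD} L. van den Dries, \emph{Tame topology and o-minimal structures}, Cambridge University Press, 1998.

\bibitem{DM} L. van den Dries and C. Miller, \emph{On the real exponential field with restricted analytic functions}, Israel J. Math. \textbf{85} (1994), 19--56.

\bibitem{FZ} Z. Fan and Z. Zhao, \emph{Multiple closed characteristics on compact star-shaped hypersurfaces under mean index conditions}, arXiv:2611.30783.

\bibitem{FY} J.-P. Fran\c{c}oise and Y. Yomdin, \emph{Bernstein inequalities and applications to analytic geometry and differential equations}, J. Funct. Anal. \textbf{146} (1997), 185--205.

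\bibitem{GNT} O. Goertsches, H. Nozawa and D. T\"oben, \emph{Equivariant cohomology of $K$-contact manifolds}, Math. Ann. \textbf{354} (2012), 1555--1582.

\bibitem{Gr} M. Gromov, \emph{Rigid transformations groups}, G\'eom\'etrie diff\'erentielle (Paris, 1986), Hermann, 1988, 65--139.

\bibitem{Ha} R. Hardt, \emph{Semi-algebraic local-triviality in semi-algebraic mappings}, Amer. J. Math. \textbf{102} (1980), 291--302.

\bibitem{HN} P. Hartman and L. Nirenberg, \emph{On spherical image maps whose Jacobians do not change sign}, Amer. J. Math. \textbf{81} (1959), 901--920.

\bibitem{Ka} A. Katok, \emph{Ergodic perturbations of degenerate integrable Hamiltonian systems}, Math. USSR-Izv. \textbf{7} (1973), 535--571.

\bibitem{Ku} E. A. Kudryavtseva, \emph{Hidden toric symmetry and structural stability of singularities in integrable systems}, arXiv:2008.01067.

\bibitem{Le} E. Lerman, \emph{Contact toric manifolds}, J. Symplectic Geom. \textbf{1} (2003), 785--828.

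\bibitem{LLZ} F. Liu, X. Liu and X. Zhang, \emph{Analytic Liouville integrable geodesic flow has zero entropy}, arXiv:2610.16640.

\bibitem{Sc} G. Schwarz, \emph{Smooth functions invariant under the action of a compact Lie group}, Topology \textbf{14} (1975), 63--68.

\bibitem{Tai} I. A. Taimanov, \emph{Topological obstructions to integrability of geodesic flows on non-simply-connected manifolds}, Math. USSR-Izv. \textbf{30} (1988), 403--409.

\bibitem{Tau} C. H. Taubes, \emph{The Seiberg--Witten equations and the Weinstein conjecture}, Geom. Topol. \textbf{11} (2007), 2117--2202.

\bibitem{Two} \emph{Two or infinitely many simple Reeb orbits in dimension three}, preprint, arXiv:2612.27808.

\bibitem{Vi} C. Viterbo, \emph{A proof of Weinstein's conjecture in $\R^{2n}$}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{4} (1987), 337--356.

\bibitem{WHL} W. Wang, X. Hu and Y. Long, \emph{Resonance identity, stability, and multiplicity of closed characteristics on compact convex hypersurfaces}, Duke Math. J. \textbf{139} (2007), 411--462.

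\bibitem{We} A. Weinstein, \emph{On the hypotheses of Rabinowitz' periodic orbit theorems}, J. Differential Equations \textbf{33} (1979), 353--358.

\bibitem{Z02} N. T. Zung, \emph{Convergence versus integrability in Poincar\'e--Dulac normal form}, Math. Res. Lett. \textbf{9} (2002), 217--228.

\bibitem{Z03} N. T. Zung, \emph{Actions toriques et groupes d'automorphismes de singularit\'es de syst\`emes dynamiques int\'egrables}, C. R. Math. Acad. Sci. Paris \textbf{336} (2003), 1015--1020.

\bibitem{Z05} N. T. Zung, \emph{Convergence versus integrability in Birkhoff normal form}, Ann. of Math. (2) \textbf{161} (2005), 141--156.

\end{thebibliography}

\end{document}
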